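\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vecc}{\mathbf{c}}
\newcommand{\TV}{\mathrm{TV}>0}
\newcommand{\PB}{\mathrm{PB}>0}

\title{Short Proofs for Distinguishing\\ Labelled Markov Decision Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kiefer and Tang showed that one can decide in polynomial time whether some
memoryless strategy makes two labelled Markov decision processes inequivalent,
and that such a strategy can be computed in polynomial time as well. This holds
for trace equivalence, where the strategy can be taken deterministic, and for
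probabilistic bisimilarity, where one strategy separates all separable pairs of
states. We give short proofs of both results. For traces, we read the strategy
off the least word with nonzero value in a weighted automaton. For
bisimilarity, we give the strategy by an explicit formula.
\end{abstract}

\section{Introduction}

Can two probabilistic systems be told apart by their behaviour? In the
verification of anonymity, a positive answer signals that information leaks.
For \emph{labelled Markov chains (LMCs)} the question is well understood.
\emph{Trace equivalence} can be checked in polynomial time by linear algebra,
following Sch\"utzenberger~\cite{Sch61} and Tzeng~\cite{Tzeng92}; see
\cite{Kiefer20} for an exposition. \emph{Probabilistic
bisimilarity}~\cite{LS91} can be checked in polynomial time by partition
refinement~\cite{Baier96,DHS03}.

In a \emph{labelled Markov decision process (MDP)} the transition probabilities
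depend on a strategy, and there are in general uncountably many memoryless
strategies to consider. Two MDPs can be placed side by side in a single one, so
the question takes the following two forms:
\begin{itemize}
\item $\TV$: given an MDP and two initial distributions, does some memoryless
strategy make the distributions trace inequivalent?
\item $\PB$: given an MDP and two states, does some memoryless strategy make
the states not probabilistic bisimilar?
\end{itemize}
The names, which refer to the total variation and probabilistic bisimilarity
distances, are those of Kiefer and Tang~\cite{KT20}. Their main results are
polynomial-time algorithms that solve both problems and compute witnessing
strategies \cite[Theorems~6 and~12, Corollary~13]{KT20}. Membership of $\TV$ in
$\mathsf{P}$ also follows, as they note, from work of Fijalkow, Kiefer and
Shirmohammadi~\cite{FKS20}, but that route gives no memoryless witness.

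The proofs in~\cite{KT20} build the strategies in stages, and much of the work
goes into reconciling choices made at different stages. For traces, they
compare three families of vector spaces and construct a basis inductively,
merging two strategies for each new basis vector. For bisimilarity, they run a
special partition refinement and extend a partial strategy along it, using
prime numbers that divide none of the relevant numerators and denominators.

In this paper we prove the same theorems by defining each strategy in one step.
We fix a default action in each state and call every other choice a
\emph{deviation}. For traces, we treat deviations as additional letters. Their
matrices have rank at most one, so a shortest distinguishing word cannot
deviate twice at the same state. The least such word then spells out the
required strategy. For bisimilarity, we give the $i$th deviation probability
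$B^{-i}$, for a large integer~$B$. Transition probabilities then coincide only
if they coincide under all memoryless strategies.

Several ingredients come from earlier work. Expanding an arbitrary strategy
around a fixed deterministic one, and the fact that a deviation changes only
one matrix row, are used in~\cite{KT20}. The idea of excluding accidental
bisimulations by arithmetic is also from~\cite{KT20}; our choice of weights is
the classical Kronecker substitution (see, e.g.,~\cite{GG13}). The search for a
least word is Tzeng's algorithm~\cite{Tzeng92}, whose proof we include. What we
add is the cut-and-paste argument that turns this word into a strategy, and the
observation that the bisimilarity witness can be written down in advance.

Among later papers, \cite{KT22} treats bisimulation inequivalence under general
strategies. Fatmi, Kiefer, Main and Parker~\cite{FKMP26} study perturbations of
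LMCs, which correspond to MDPs in which each action has a single successor.
They obtain sharper complexity bounds for that special case. Their induction on
word length uses agreement on shorter words to control the effect of changing
one state, which is related in spirit to our Lemma~\ref{lem:position}.

Sections~\ref{sec:trace} and~\ref{sec:bisim} deal with $\TV$ and $\PB$,
respectively, and can be read independently. We conclude in
Section~\ref{sec:conclusions}. We use no result of~\cite{KT20}, and we do not
revisit the six $\mathsf{NP}$-hard comparison problems that are also studied
there.

\section{Preliminaries}

Vectors indexed by a finite set $S$ are rows, unless set in boldface. The
column $\one$ has all entries~$1$, and $\vecc_s$ is the unit column at
$s \in S$. For a row $r$ and $E \subseteq S$ we put
$r(E) = \sum_{t \in E} r(t)$. Input probabilities are rational and given as
fractions of binary integers.

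Throughout, $\D = \langle S, \A, L, \varphi, \ell \rangle$ is an MDP with
finite sets $S$, $\A$ and $L$ of states, actions and labels. Each state $s$ has
a label $\ell(s) \in L$ and a nonempty set $\A(s) \subseteq \A$ of available
actions. Each $\m \in \A(s)$ determines a probability distribution
$\varphi(s,\m)$ on~$S$. A \emph{memoryless strategy} $\alpha$ assigns to each
state $s$ a distribution $\alpha(s)$ on $\A(s)$. If all these distributions are
Dirac, we call $\alpha$ \emph{memoryless deterministic (MD)} and also write
$\alpha(s)$ for the chosen action. A memoryless strategy $\alpha$ induces the
LMC $\D(\alpha)$ in which the successor of $s$ has distribution
\[
\tau_\alpha(s) = \sum_{\m \in \A(s)} \alpha(s)(\m)\, \varphi(s,\m).
\]

For $a \in L$, let $M_\alpha(a)$ be the $S \times S$ matrix whose row $s$ is
$\tau_\alpha(s)$ if $\ell(s) = a$, and zero otherwise. For a \emph{trace}
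$w = w_1 \cdots w_k \in L^*$ let
$M_\alpha(w) = M_\alpha(w_1) \cdots M_\alpha(w_k)$. Started from a distribution
$\mu$, the chain $\D(\alpha)$ emits a label sequence beginning with $w$ with
probability $\mu M_\alpha(w) \one$. Distributions $\mu$ and $\nu$ are
\emph{trace equivalent} in $\D(\alpha)$ if
$\mu M_\alpha(w) \one = \nu M_\alpha(w) \one$ for all $w \in L^*$.

A \emph{probabilistic bisimulation} of $\D(\alpha)$ is an equivalence relation
on $S$ such that any two related states $s,t$ have the same label and satisfy
$\tau_\alpha(s)(E) = \tau_\alpha(t)(E)$ for every equivalence class~$E$. The
largest one is \emph{probabilistic bisimilarity}, written $\sim_{\D(\alpha)}$.
For a given finite LMC with rational probabilities it can be computed in
polynomial time~\cite{Baier96,DHS03}.

Fix an arbitrary MD strategy $\sigma$, the \emph{default}. A \emph{deviation
at}~$s$ is a pair $d = (s,\m)$ with $\m \in \A(s) \setminus \{\sigma(s)\}$. Let
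$\Delta_s$ be the set of deviations at~$s$, and let
$\Delta = \bigcup_{s \in S} \Delta_s$. For $d = (s,\m) \in \Delta$ define
\[
r_d = \varphi(s,\m) - \varphi(s,\sigma(s))
\qquad\text{and}\qquad
\alpha[d] = \alpha(s)(\m).
\]
Since the entries of $\alpha(s)$ sum to~$1$, every memoryless strategy $\alpha$
satisfies
\begin{equation}\label{eq:affine}
\tau_\alpha(s) = \varphi(s,\sigma(s)) + \sum_{d \in \Delta_s} \alpha[d]\, r_d .
\end{equation}

\section{Trace Inequivalence}\label{sec:trace}

In this section we solve $\TV$ for initial distributions $\mu$ and~$\nu$. Put
$\eta = \mu - \nu$. Let $\Gamma$ be the disjoint union of $L$ and~$\Delta$, and
assign a matrix to each of its letters:
\[
N(a) = M_\sigma(a) \quad\text{for } a \in L,
\qquad\qquad
N(d) = \vecc_s\, r_d \quad\text{for } d \in \Delta_s .
\]
Extend $N$ multiplicatively to $\Gamma^*$ and define
$f(u) = \eta N(u) \one$. We call $u \in \Gamma^*$ a \emph{witness} if
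$f(u) \ne 0$.

For $v \in \Gamma^*$, let $\bar v \in L^*$ be obtained from $v$ by replacing
each deviation $(s,\m)$ with $\ell(s)$. Let $\alpha[v]$ be the product of the
numbers $\alpha[v_i]$ over all positions $i$ at which $v$ has a deviation.
By~\eqref{eq:affine},
\[
M_\alpha(a) = N(a) + \sum_{d \in \Delta :\ \bar d = a} \alpha[d]\, N(d).
\]
Multiplying out, we obtain for every memoryless strategy $\alpha$ and every
trace~$w$:
\begin{equation}\label{eq:expand}
\eta M_\alpha(w) \one = \sum_{v \in \Gamma^* :\ \bar v = w} \alpha[v]\, f(v).
\end{equation}

Our aim is to choose $\alpha$ and $w$ so that exactly one term of this sum is
nonzero. The key is that, in shortest witnesses, the state of a deviation
determines its position.

\begin{lemma}\label{lem:position}
Let $u$ and $v$ be witnesses of minimum length. If the letters $u_i$ and $v_j$
are deviations at the same state, then $i = j$.
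\end{lemma}

\begin{proof}
For all $x,y \in \Gamma^*$ and $d \in \Delta_s$, the value $f(x d y)$ is a
product of two numbers:
\[
f(x d y) = \bigl(\eta N(x) \vecc_s\bigr) \cdot \bigl(r_d N(y) \one\bigr).
\]
Write $u = x\, u_i\, y$ and $v = x' v_j\, y'$. The first factor of
$f(x\, v_j\, y')$ is a factor of $f(u) \ne 0$, and the second is a factor of
$f(v) \ne 0$. So $x\, v_j\, y'$ is a witness. Its length is $|v| + i - j$,
hence $i \ge j$. By symmetry, $j \ge i$.
\end{proof}

Fix a linear order on $\Gamma$ in which \emph{all labels precede all
deviations}. Order $\Gamma^*$ by length, and words of equal length
lexicographically. The next lemma is the classical breadth-first search of
Tzeng~\cite{Tzeng92}; it uses nothing about the form of the matrices.

\begin{lemma}\label{lem:search}
One can decide in polynomial time whether a witness exists and, if so, compute
the least one. Its length is less than~$|S|$.
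\end{lemma}

\begin{proof}
Call a word $u$ \emph{new} if its vector $\eta N(u)$ is not a linear
combination of the vectors of smaller words. The least witness is new, because
$f$ vanishes on all smaller words. The vectors of the new words are linearly
independent, so there are at most $|S|$ new words. Prefixes of new words are
new, because $v < u$ implies $vg < ug$ for $g \in \Gamma$, and linear relations
survive multiplication by $N(g)$. Hence new words have length less than~$|S|$.

To list the new words, start with a queue containing the empty word. Repeatedly
remove the first word~$u$. If its vector is outside the span of the vectors of
the words kept so far, keep $u$ and append the words $ug$, $g \in \Gamma$, in
increasing order. Words leave the queue in increasing order, and the vectors of
the new words below $u$ span those of all words below~$u$. So, by induction,
exactly the new words are kept. At most $1 + |S||\Gamma|$ words are examined,
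each of length at most $|S|$. Their vectors thus have polynomial bit size, and
each test takes polynomial time by Gaussian elimination. Return the first kept
word that is a witness, if there is one.
\end{proof}

We can now read the strategy off the least witness.

\begin{theorem}\label{thm:trace}
The problem $\TV$ is in $\mathsf{P}$. Given a positive instance, one can
compute in polynomial time an MD strategy $\alpha$ and a trace $w$ with
$|w| < |S|$ such that $\mu M_\alpha(w) \one \ne \nu M_\alpha(w) \one$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:search}. If there is no witness, then the
sum~\eqref{eq:expand} is zero for all $\alpha$ and~$w$, and the instance is
negative. Otherwise let $u$ be the least witness. By Lemma~\ref{lem:position}
with $v = u$, the word $u$ contains at most one deviation at each state. So we
may define
\[
w = \bar u
\qquad\text{and}\qquad
\alpha(s) =
\begin{cases}
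\m & \text{if $(s,\m)$ occurs in $u$,}\\
\sigma(s) & \text{if no deviation at $s$ occurs in $u$.}
\end{cases}
\]
Then $\alpha[v] = 1$ if every deviation in $v$ occurs in~$u$, and
$\alpha[v] = 0$ otherwise.

Suppose that $v$ contributes a nonzero term to~\eqref{eq:expand}. Then $v$ is a
witness of length~$|u|$. Consider any position~$i$.
\begin{itemize}
\item If $v_i$ is a deviation, then it occurs in $u$, and
Lemma~\ref{lem:position} gives $v_i = u_i$.
\item If $v_i$ is a label, then $v_i = w_i = \bar u_i \le u_i$, as labels
precede deviations.
\end{itemize}
Hence $v \le u$, and so $v = u$ by the choice of~$u$. It follows that
$\eta M_\alpha(w) \one = f(u) \ne 0$.
\end{proof}

For example, let $y$ and $z$ be absorbing states with labels $a$ and $b$,
respectively, where $a < b$. Let $s$ and $t$ have label~$a$, and let $\mu$ and
$\nu$ be the Dirac distributions on $s$ and~$t$. State $s$ moves to~$y$. State
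$t$ moves to $z$ by default and to $y$ under a deviation~$d$. Both $aa$ and
$da$ are shortest witnesses, with $f(aa) = 1$ and $f(da) = -1$. The least one,
$aa$, yields the default strategy, which separates $\mu$ and~$\nu$. The
strategy read off $da$ would make them equivalent, as the two terms
in~\eqref{eq:expand} would cancel. This is why we need the lexicographic order
in addition to length.

\section{Probabilistic Bisimulation Inequivalence}\label{sec:bisim}

In this section we solve $\PB$. Here MD strategies do not
suffice~\cite[Figure~1]{KT20}, so we randomise.

Let $q$ be the product of the denominators of all transition probabilities
$\varphi(s,\m)(t)$, and let $B = q + 1$. List the deviations as
$d_1, \dots, d_k$. Define a memoryless strategy $\beta$ by
\begin{equation}\label{eq:beta}
\beta[d_i] = B^{-i} \qquad (1 \le i \le k),
\end{equation}
with the remaining probability in each state going to the default action. This
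is a strategy because $B \ge 2$ implies $\sum_{i=1}^k B^{-i} < 1$. Its
probabilities have $O(k \log B)$ bits, so it can be computed in polynomial
time.

\begin{lemma}\label{lem:generic}
Let $s,t \in S$ and $E \subseteq S$. If
$\tau_\beta(s)(E) = \tau_\beta(t)(E)$, then
$\tau_\alpha(s)(E) = \tau_\alpha(t)(E)$ for every memoryless
strategy~$\alpha$.
\end{lemma}

\begin{proof}
We may assume $s \ne t$, so that $\Delta_s$ and $\Delta_t$ are disjoint.
By~\eqref{eq:affine}, for every~$\alpha$,
\begin{equation}\label{eq:digits}
q \cdot \bigl(\tau_\alpha(s)(E) - \tau_\alpha(t)(E)\bigr)
= z_0 + \sum_{i=1}^k z_i\, \alpha[d_i],
\end{equation}
where
\[
z_0 = q \cdot \bigl(\varphi(s,\sigma(s))(E) - \varphi(t,\sigma(t))(E)\bigr)
\qquad\text{and}\qquad
z_i =
\begin{cases}
\phantom{-}q \cdot r_{d_i}(E) & \text{if } d_i \in \Delta_s,\\
-q \cdot r_{d_i}(E) & \text{if } d_i \in \Delta_t,\\
\phantom{-}0 & \text{otherwise.}
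\end{cases}
\]
Each of $z_0, \dots, z_k$ is an integer that does not depend on~$\alpha$. As a
difference of two probabilities lies in $[-1,1]$, we have $|z_i| \le q < B$.

Taking $\alpha = \beta$ gives $\sum_{i=0}^k z_i B^{-i} = 0$. If $j$ were the
largest index with $z_j \ne 0$, multiplying by $B^j$ would show that $B$
divides~$z_j$, contradicting $0 < |z_j| < B$. So all $z_i$ are zero, and
\eqref{eq:digits} vanishes for every~$\alpha$.
\end{proof}

\begin{theorem}\label{thm:bisim}
The memoryless strategy $\beta$, which is computable in polynomial time,
satisfies $\mathord{\sim_{\D(\beta)}} \subseteq \mathord{\sim_{\D(\alpha)}}$
for every memoryless strategy~$\alpha$.
\end{theorem}

\begin{proof}
Let $s \sim_{\D(\beta)} t$, and let $E$ be a class of $\sim_{\D(\beta)}$. Then
$\ell(s) = \ell(t)$ and $\tau_\beta(s)(E) = \tau_\beta(t)(E)$. By
Lemma~\ref{lem:generic}, $\tau_\alpha(s)(E) = \tau_\alpha(t)(E)$. Thus
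$\sim_{\D(\beta)}$ is a probabilistic bisimulation of $\D(\alpha)$, and is
contained in the largest one.
\end{proof}

\begin{corollary}
The problem $\PB$ is in $\mathsf{P}$. Given a positive instance with states $s$
and~$t$, one can compute in polynomial time a memoryless strategy under which
$s$ and $t$ are not probabilistic bisimilar.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:bisim}, the instance is positive if and only if
$s \not\sim_{\D(\beta)} t$. Construct the LMC $\D(\beta)$, compute its
probabilistic bisimilarity, and output $\beta$ if $s$ and $t$ are unrelated.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We have reproved the two polynomial-time inequivalence theorems
of~\cite{KT20}, including the computation of witnesses. Each problem reduces to
a single call of a classical algorithm: Tzeng's search on one weighted
automaton, or a bisimilarity check on one Markov chain. Both reductions start
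from the expansion~\eqref{eq:affine}. The first uses that each deviation
affects only one row of the transition matrix, and the second that the
coefficients have a common denominator of polynomial bit size.

The strategy~\eqref{eq:beta} depends only on the available actions and on a
common denominator of the transition probabilities. In return, its
probabilities may need polynomially many bits, whereas the construction
in~\cite{KT20} uses primes of logarithmic length and mixes at most two actions
per state. That construction therefore remains useful when a compact
bisimilarity witness is wanted.

\end{document}
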